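# Statistical solutions to the Schrödinger map equation in 1D: infinite dimension and exact energy balance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the statistically stationary solutions to the Schrödinger map equation on an interval that Gussetti and Hofmanová obtained as inviscid limits of the stochastic Landau–Lifshitz–Gilbert equation. For every non-constant profile of the noise, we prove that every such limit gives zero mass to every set of finite Hausdorff dimension. This holds although the noise consists of only three real Brownian motions. The previous lower bound on the dimension was two. We also prove that the energy balance of the approximations holds in the limit as an equality. The dimension result extends to the binormal curvature flow.

## 1. Introduction

This paper answers the following question: *how many degrees of freedom survive when damping and noise are removed together from a one-dimensional ferromagnet?*

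Let $D$ be a bounded interval. With null Neumann boundary conditions, consider the Schrödinger map equation (SME)
$$\partial_tu=u\times\partial_x^2u,\qquad |u|=1,\tag{1.1}$$
and the stochastic Landau–Lifshitz–Gilbert equation
$$du=\big[u\times\partial_x^2u-\nu\,u\times(u\times\partial_x^2u)\big]dt+\sqrt\nu\,h\,u\times\circ\,dW.\tag{1.2}$$
Here $h\in W^{1,\infty}(D;\mathbb R)$ and $W$ is a Brownian motion in $\mathbb R^3$.

E. Gussetti and M. Hofmanová [GH] showed that, along subsequences $\nu\to0$, stationary solutions to (1.2) converge in law to a stationary process $Z$ whose trajectories solve (1.1). We call any such $Z$ an *inviscid limit* and denote the law of $Z_0$ by $\mu$. They proved that
$$\mathbb E\|Z_t\times\partial_x^2Z_t\|_{L^2}^2\le\|\partial_xh\|_{L^2}^2,\tag{1.3}$$
and that $Z$ is non-constant with positive probability if $\partial_xh\ne0$.

### 1.1. The first main result: inviscid limits are infinite-dimensional.

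**Theorem 1.1.** *Let $h\in W^{1,\infty}(D;\mathbb R)$ be non-constant and let $Z$ be any inviscid limit.*

*a. Every subset of $L^2(D;\mathbb R^3)$ of finite Hausdorff dimension is $\mu$-null.*

*b. For every $n\in\mathbb N$, the probability space is covered, up to a null set, by countably many events with the following property. Restricted to each event, some $n$ smooth conservation laws of the SME have an absolutely continuous joint law in $\mathbb R^n$.*

The hypothesis is sharp: for constant $h$, the measure $\mu$ lives on the sphere of constant maps [GH]. The theorem covers a single Fourier mode, such as the example $h=0.1\cos x$ of [GH]. We make no claim about uniqueness of $\mu$.

The conservation laws are values of the Floquet discriminant of the Lax pair. At a fixed time their diffusion matrix has rank at most three, so we average it along the SME flow. The main work is a deterministic rigidity statement, Proposition 3.4. If the averaged rank is finite and the noise does not act on the closed spectral gaps, then the trajectory is analytic in time. It then continues meromorphically in $x$, and $\partial_xh$ must vanish at its poles. For a non-constant trajectory this forces $\partial_xh=0$.

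### 1.2. The second main result: exact energy balance.

Equality in (1.3) was left open in [GH] for lack of regularity.

**Theorem 1.2.** *For every $h\in W^{1,\infty}(D;\mathbb R)$, every inviscid limit $Z$ and every $t$,*
$$\mathbb E\|Z_t\times\partial_x^2Z_t\|_{L^2}^2=\|\partial_xh\|_{L^2}^2 .$$

### 1.3. A consequence for the binormal curvature flow.

The process $\int_0^\cdot Z_t\,dx$ is a statistically stationary solution to the binormal curvature flow [GH]. Since $\partial_x:H^1\to L^2$ is Lipschitz, Theorem 1.1 gives the following.

**Corollary 1.3.** *If $h$ is non-constant, the law of $\int_0^\cdot Z_t\,dx$ vanishes on all subsets of $H^1$ of finite Hausdorff dimension.*

### 1.4. Literature on the dimension of statistically stationary solutions.

The fluctuation-dissipation method is due to S. Kuksin [K04]. The closest earlier result is by E. Gussetti and M. Sy [GS]. For (1.2) with a trace-class noise, they prove almost sure non-triviality, absolute continuity of the law of the energy, and that compact sets of dimension smaller than two are null. Our theorems also cover their noise (Remark 4.1).

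The use of Krylov's estimate and of local times for conservation laws goes back to S. Kuksin [K08] and A. Shirikyan [Sh]. Infinite dimension is known for models with a family of Casimir functionals [K08, FS, AJPS]. S. Kuksin and A. Piatnitski [KP] used averaging along an integrable flow for the KdV equation with all modes forced.

We borrow the following ideas:
- the Fourier reduction near a spectral gap (see [DM]);
- nonlinear smoothing for the Wick-ordered cubic equation [ET];
- truncated exponential weights (see [EHL]);
- large imaginary spectral parameters [KVZ].

Meromorphic continuation in $x$ of holomorphic solutions to soliton equations, and their entire tau functions, are due to A. V. Domrin [D10, D21]. We include a proof of the version we need.

### 1.5. Organization of the paper.

Section 2 fixes the setting. Section 3 reduces Theorem 1.1 to Proposition 3.4, and Section 4 proves Theorem 1.2. Sections 5 and 6 prove Proposition 3.4. Appendix A constructs the tau function.

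## 2. Notations and setting.

By scaling we take $D=(0,\pi)$. We extend $u$ and $h$ evenly to $\mathbb T=\mathbb R/2\pi\mathbb Z$. Integrals in $x$ without limits are over $\mathbb T$. We write $f=\sum\hat f_ke^{ikx}$, and $\partial^{-1}f$ is the mean-zero primitive of $f-\hat f_0$. Subscripts $x,t$ denote derivatives, except in $Z_t$.

### 2.1. Known results.

We use the following facts from [GH, Theorem 1.1 and Sections 3–4]. The stationary laws $\mu^\nu$ of (1.2) satisfy
$$\sup_\nu\int\big(\|u\|_{H^2}^2+\|u_x\|_{L^4}^4+\|u_x\|_{L^2}^p\big)\,d\mu^\nu<\infty\qquad(2\le p<\infty).\tag{2.1}$$
The same bound holds for $\mu$, which is their weak limit on $H^1$ along the subsequence. Almost every trajectory of $Z$ solves (1.1), conserves $\|u_x\|_{L^2}$, and belongs to
$$C_tH^1\cap L^2_{t,\rm loc}H^2.\tag{2.2}$$
By stationarity we may assume that $Z$ is defined for all $t\in\mathbb R$.

### 2.2. The Hasimoto transform.

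For an even $u\in H^2(\mathbb T;\mathbb S^2)$, choose a parallel orthonormal frame $e=e_1+i\,u\times e_1$ and set $q=u_x\cdot e$. Then $e$ is even and periodic, $q$ is odd, and
$$e_x=-qu,\qquad u_x=\operatorname{Re}(\bar qe),\qquad |u\times u_{xx}|=|q_x|.$$

Along a solution, $e_t=-iq_xu+i\alpha e$ with $\alpha$ real. The identity $e_{xt}=e_{tx}$ holds in distributions in the class (2.2). It gives $q_t=iq_{xx}+i\alpha q$ and $(\alpha-|q|^2/2)_x=0$, as in [Ha]. After a time-dependent rotation of the frame,
$$q_t=iq_{xx}+iF,\qquad F=(\tfrac12|q|^2-\beta)q,\qquad \beta=\tfrac1{2\pi}\textstyle\int|q|^2 .\tag{2.3}$$
Since $q\in L^2_{\rm loc}L^\infty$, Gronwall's lemma identifies $q$ with the global $H^1$ solution. Thus $q\in C_b(\mathbb R;H^1)$.

### 2.3. The Lax pair.

The SME is the compatibility condition [Ta] for
$$Y_x=\lambda\,u\times Y,\qquad Y_t=(\lambda\,u\times u_x-\lambda^2u)\times Y.\tag{2.4}$$
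A solution that is periodic at one time stays periodic. Let $\Psi(x,\lambda)$ be the fundamental matrix of the first equation, with $\Psi(0,\lambda)=I$.

Put $r=\bar q$ and $(P,P^*,Q)=(Y\cdot e,\,Y\cdot\bar e,\,Y\cdot u)$. The first equation becomes
$$P_x=i\lambda P-qQ,\qquad P^*_x=-i\lambda P^*-rQ,\qquad Q_x=\tfrac12(rP+qP^*).\tag{2.5}$$
For real $\lambda$ and real periodic $Y$, the second equation gives
$$P_t=iP_{xx}+i(|q|^2-\beta)P+\tfrac i2q^2\bar P,\qquad \tfrac d{dt}\textstyle\int Q=0.\tag{2.6}$$

Identify $\mathbb R^3$ with the imaginary quaternions and solve $U_x=\frac\lambda2uU$, $U(0)=1$. Split the monodromy into its scalar and vector parts:
$$U(x+2\pi)U(x)^{-1}=\Delta(\lambda;u)+m(x,\lambda;u).$$
The discriminant $\Delta$ is entire in $(\lambda,u)\in\mathbb C\times L^2$ and bounded on bounded sets. For real $\lambda$ and $u$ we have $\Delta^2+|m|^2=1$. Along the SME, $\Delta$ is conserved and $m$ is a periodic solution of (2.4).

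Duhamel's formula gives $\delta\Delta=-\frac12\int m\cdot\delta(\lambda u)$. Integrating by parts, we obtain
$$\partial_\lambda\Delta=-\tfrac12\textstyle\int m\cdot u,\qquad d\Delta[u\times u_{xx}]=0,\qquad d\Delta[h\,u\times v]=-\tfrac12\,v\cdot N\quad(v\in\mathbb R^3),\tag{2.7}$$
where
$$N(\lambda;u)=\textstyle\int h'(x)\,m(x,\lambda;u)\,dx .$$

In the frame, the equation for $U$ becomes the Zakharov–Shabat system [ZS]. With $z=i\lambda$, $a=q/2$ and $b=-r/2$,
$$T_x=\begin{pmatrix}z&a\\ b&0\end{pmatrix}T,\qquad T(0)=I,\qquad 2\Delta(\lambda)=e^{-\pi z}\operatorname{tr}T(2\pi,z).\tag{2.8}$$
The solutions of (2.5) are spanned by the vectors $(\psi_1^2,-\psi_2^2,-\psi_1\psi_2)$ with $\psi=e^{-zx/2}T\psi(0)$. By (2.8) and the Riemann–Lebesgue lemma, $\Delta(\lambda)-\cos\pi\lambda\to0$ uniformly on $|\lambda-k|\le1$ as $k\to\infty$.

## 3. Some results on the limit measure, and proof of Theorem 1.1.

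Let $\varepsilon_1,\varepsilon_2,\varepsilon_3$ be the standard basis of $\mathbb R^3$. Define
$$X_0(u)=-u\times(u\times u_{xx}),\qquad X_i(u)=h\,u\times\varepsilon_i,\qquad L=X_0+\tfrac12\textstyle\sum_{i=1}^3X_i^2 .$$

**Lemma 3.1.** *Let $\Phi(u)=\varphi(\Delta(\cdot\,;u))$, where $\varphi$ has three bounded derivatives on the Bergman space of a disc. Then $\int L\Phi\,d\mu=0$.*

*Proof.* Itô's formula in $L^2$ and (2.7) give $\int L\Phi\,d\mu^\nu=0$. The function $L\Phi$ is $H^1$-continuous on balls of $H^2$, which are compact in $H^1$. Moreover $|L\Phi|\lesssim1+\|u\|_{H^2}$. Hence (2.1) allows us to pass to the limit. ∎

Fix a small absolute constant $\eta>0$. Suppose that $\Delta$ is within $2\eta$ of $\cos\pi\lambda$ in the Bergman space of $|\lambda-k|<1$. Then $(-1)^k\Delta$ has a unique maximum point $\lambda_k$ in $[k-\frac12,k+\frac12]$. This point is non-degenerate, depends smoothly on $\Delta$, and satisfies $|\lambda_k-k|<\frac14$.

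We call $k\ge1$ *regular* for $u$ if that distance is less than $\eta$. All large $k$ are regular. A *$k$-mode* is a real periodic solution of $Y_x=\lambda_ku\times Y$ with $\int Y\cdot u=0$. The $k$-th gap is *closed* if $m(\cdot,\lambda_k)=0$. In that case the $k$-modes form a space of dimension at least two. Otherwise $m(\cdot,\lambda_k)$ is a non-zero $k$-mode, by (2.7).

**Lemma 3.2.** *For $\mu$-a.e. $u$ and every regular $k$ whose gap is closed, all $k$-modes satisfy $\int h'Y=0$. In particular, if $h'\neq0$, then $\mu$-a.e. $u$ is non-constant.*

*Proof.* Let $\Gamma=1-(-1)^k\Delta(\lambda_k)\ge0$. Let $\chi\ge0$ be a smooth cut-off in the Bergman space, equal to $1$ within distance $\eta$ of $\cos\pi\lambda$ and supported within distance $2\eta$. By (2.7), $|X_i\Gamma|^2\lesssim|m|^2\lesssim\Gamma$ for $i=1,2,3$.

Apply Lemma 3.1 to $\epsilon\chi(1-e^{-\Gamma/\epsilon})$ and let $\epsilon\to0$. The terms with a derivative on $\chi$ tend to zero. So does the integral of $\chi\epsilon^{-1}e^{-\Gamma/\epsilon}|X_i\Gamma|^2$, by bounded convergence. On $\{\Gamma=0\}$ we have $d\Gamma=0$ and $X_i^2\Gamma\ge0$. Therefore $X_i^2\Gamma=0$ a.e. on $\{\Gamma=0,\chi>0\}$.

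At such a $u$, move $u$ for time $s$ along $X_i$ and replace $\lambda_k$ by $\lambda_k+\ell$. To first order, $m(0)=\pm\frac12(\ell n_0+sn_i)$, where
$$n_0=\textstyle\int\Psi^{-1}u,\qquad n_i=\lambda_k\int\Psi^{-1}(h\,u\times\varepsilon_i).$$
Since $\Gamma=\frac12|m|^2+O(|m|^4)$, the equality $X_i^2\Gamma=0$ forces $n_i\in\mathbb Rn_0$. A $k$-mode $Y=\Psi v$ has $v\cdot n_0=0$. Hence $0=v\cdot n_i=\varepsilon_i\cdot\int h'Y$.

For constant $u$ we have $\Delta=\cos\pi\lambda$, so every $k\ge1$ is regular and its gap is closed. The conclusion then reads $\int h'e^{ikx}=0$ for all $k\ge1$, that is, $h'=0$. ∎

**Lemma 3.3.** *Let $\ell_1,\dots,\ell_n\in\mathbb R$ and $\Xi=(\Delta(\ell_j;Z_0))_{j\le n}$. Let $\mathcal E$ be the event that the functions $t\mapsto N(\ell_j;Z_t)$ are linearly independent. Then $\mathbb P(\mathcal E,\ \Xi\in B)=0$ for every Lebesgue-null $B\subset\mathbb R^n$.*

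*Proof.* We use the following form of Krylov's estimate [BKR, Theorem 2.1]. Let $\varrho$ be a finite measure on $\mathbb R^n$, let $A$ be symmetric and non-negative, and let $A,b\in L^1(\varrho)$. If $\int(A:\nabla^2\varphi+b\cdot\nabla\varphi)\,d\varrho=0$ for all $\varphi\in C_c^\infty$, then $(\det A)^{1/n}\varrho$ is absolutely continuous.

By Lemma 3.1 and (2.7), this applies to the law of $\Xi$, with
$$A(\Xi)=\mathbb E[M_0\mid\Xi],\qquad M_t=\tfrac18\big(N(\ell_i;Z_t)\cdot N(\ell_j;Z_t)\big)_{ij}.$$
Since $Z$ is stationary and $\Xi$ is conserved, we also have $A(\Xi)=\mathbb E[\bar M\mid\Xi]$, where $\bar M=\int_{\mathbb R}e^{-2|t|}M_t\,dt$. A null vector of $A(\Xi)$ is a.s. a null vector of $\bar M\ge0$. As $\bar M>0$ on $\mathcal E$, it follows that $\det A(\Xi)>0$ a.s. on $\mathcal E$. ∎

The next statement is proved in Sections 5 and 6.

**Proposition 3.4.** *Let $h$ be non-constant, and let $u$ solve (1.1) for $t\in\mathbb R$ as in Section 2.1. Assume that:*

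*(H1) the functions $t\mapsto N(\lambda;u(t))$, $\lambda\in\mathbb R$, span a finite-dimensional space $\mathcal N$;*

*(H2) for all large $k$ whose gap is closed, and all $t$, every $k$-mode of $u(t)$ satisfies $\int h'Y=0$.*

*Then $u$ is constant.*

*Proof of Theorem 1.1.* Apply Lemma 3.2 at rational times and transport the $k$-modes by (2.4) and (2.6). By continuity, almost every trajectory satisfies (H2) and is non-constant. So (H1) fails almost surely.

Consequently, for each $n$, the events $\mathcal E$ with rational $\ell_1,\dots,\ell_n$ cover a set of full probability. Lemma 3.3 gives b.

The map $u\mapsto(\Delta(\ell_j;u))_j$ is Lipschitz on bounded subsets of $L^2$. It therefore sends sets of Hausdorff dimension less than $n$ to Lebesgue-null sets. This gives a. ∎

## 4. Proof of Theorem 1.2.

For $z\ge1$ we apply Lemma 3.1 to
$$\Phi_z=z\big(2e^{-\pi z}\Delta(-iz)-1\big)$$
and let $z\to\infty$. Write $E=1+\|q\|_{L^2}^2$.

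*The Itô term.* For complex $a,b\in L^2$, Picard iteration of (2.8) and Young's inequality give
$$e^{-2\pi z}\operatorname{tr}T(2\pi,z)=1+e^{-2\pi z}+\sum_{n\ge1}I_n,\qquad|I_n|\le2\Big(\frac{\|a\|_{L^2}\|b\|_{L^2}}z\Big)^n,\qquad zI_1\to\int ab .$$
In the same way, $e^{-2\pi z}T(2\pi,z)\to\operatorname{diag}(1,0)$.

Along the flow $u^s$ of $X_i$, with $v=\int_0^xh'\,u\cdot\varepsilon_i$, the potentials are
$$q^s=e^{-isv}(q+ish'\,e\cdot\varepsilon_i),\qquad r^s=e^{isv}(\bar q-ish'\,\bar e\cdot\varepsilon_i).$$
For complex $|s|\le1$ we get $\Phi_z(u^s)\to-\frac14\int q^sr^s$, and $|\Phi_z(u^s)|\lesssim E$ when $z\ge CE$.

The same bound holds for $z\le CE$. Indeed, a periodic change of gauge turns the equation for $U$ into $U_x=\frac12(\lambda u+sh'\varepsilon_i)U$, so $|\Delta(-iz;u^s)|\lesssim e^{\pi z}$. Cauchy's formula now yields
$$|X_i^2\Phi_z|\lesssim E,\qquad\tfrac12\textstyle\sum_iX_i^2\Phi_z\to-\tfrac12\int|h'|^2.$$

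*The dissipation.* Let $(P,P^*,Q)$ be the frame components of $ie^{-\pi z}m(\cdot,-iz)$. They are bounded by an absolute constant, and $Q(0)\to\frac12$. By (2.5),
$$P=(z-\partial_x)^{-1}(qQ),\qquad P^*=-(z+\partial_x)^{-1}(\bar qQ).$$
Hence $Q\to\frac12$ in $H^1$. Also $zQ_x\to0$ in $L^1$, with $\|zQ_x\|_{L^1}\lesssim E$.

Since $X_0\cdot e=q_x$,
$$X_0\Phi_z=\frac{z^2}2\int(P\bar q_x+P^*q_x)=\frac z2\int Q\,(q\bar q_x-\bar qq_x)+\frac z2\int(P_x\bar q_x-P^*_xq_x).$$
The function $q\bar q_x-\bar qq_x$ is odd, so we may replace $Q$ by $Q-Q(0)$ in the first term. That term therefore tends to zero and is $O(E^{3/2}\|q_x\|_{L^2})$.

The second term tends to $\frac12\int|q_x|^2$. It is bounded by
$$\|(qQ)_x\|_{L^2}\|q_x\|_{L^2}+\|(\bar qQ)_x\|_{L^2}\|q_x\|_{L^2}\lesssim\|q_x\|_{L^2}^2+\|q\|_{L^4}^4.$$

By (2.1) and dominated convergence, $\int\big(\|q_x\|^2_{L^2}-\|h'\|_{L^2}^2\big)\,d\mu=0$. ∎

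**Remark 4.1.** Both proofs apply to a noise $\sum_jh_j\,u\times\circ\,dW^j$ with $\sum_j\|h_j\|^2_{W^{1,\infty}}<\infty$, as in [GS]. The Itô term in Lemma 3.2 and the matrix in Lemma 3.3 become sums of non-negative terms, so one non-constant $h_j$ suffices for Theorem 1.1. The right-hand side in Theorem 1.2 becomes $\sum_j\|h_j'\|_{L^2}^2$.

## 5. Proof of Proposition 3.4: analyticity in time.

In Sections 5 and 6 we assume (H1), (H2), $h'\ne0$ and $q\ne0$, and derive a contradiction. The integer $k$ is large and positive. Negative Fourier indices are handled by parity.

### 5.1. Algebras of functions of time.

For $\delta\in[0,1]$ and $\Omega_*<\infty$, put $w(\Omega)=e^{\delta\min(\Omega,\Omega_*)}$. Let $\mathbb A$ be the space of bounded uniformly continuous functions of $t\in\mathbb R$, with the norm
$$\|f\|_{\mathbb A}=\inf\Big\{\sum_nw(\Omega_n)\|f_n\|_\infty:\ f=\sum_nf_n,\ \operatorname{spec}f_n\subset[-\Omega_n,\Omega_n]\Big\}.$$
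Here $\operatorname{spec}$ denotes the support of the Fourier transform in $t$.

Since $w$ is submultiplicative, $\mathbb A$ is a Banach algebra. Translations and conjugation are isometries. The norm depends continuously on $\delta$, and
$$\|f\|_\infty\le\|f\|_{\mathbb A}\le e^{\delta\Omega_*}\|f\|_\infty.$$
Let $\mathbb B$ be the Banach algebra with norm $\|f\|_{\mathbb A}+\sup_{s\neq0}|s|^{-1/8}\|f(\cdot+s)-f\|_{\mathbb A}$.

Fix a smooth even bump $\chi$, supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. Let $S_R^\xi$ be the Fourier multiplier in $t$ with symbol $\chi((\cdot-\xi)/R)$, and let $S_R=S_R^0$. These operators are uniformly bounded on $\mathbb A$. Estimating convolution kernels in $L^1$ gives
$$\|(1-S_R^\xi)f\|_{\mathbb A}\lesssim R^{-1}\|f'-i\xi f\|_{\mathbb A},\qquad\|(1-S_R)f\|_{\mathbb A}\lesssim R^{-1/8}\|f\|_{\mathbb B}.\tag{5.1}$$
Discarding the pieces $f_n$ that the multiplier annihilates gives, for $|\xi|\ge R$,
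$$\|S^\xi_Rf\|_\infty\lesssim\frac{\|f\|_{\mathbb A}}{w(|\xi|-R)},\qquad\|(1-S_R)f\|_\infty\lesssim\frac{\|f\|_{\mathbb A}}{w(R/2)}.\tag{5.2}$$

Let $\ell^2_s$ be the space of sequences with $\sum\langle k\rangle^{2s}|c_k|^2<\infty$. We write $f\in H^s(\mathbb A)$ if $(\|\hat f_k\|_{\mathbb A})_k\in\ell^2_s$, and define $\ell^1(\mathbb A)$ and $H^s(\mathbb B)$ likewise. The usual product rules hold in these spaces. By the Cauchy–Schwarz inequality,
$$\sum_j\frac{\|\hat f_j\|}{\langle j-k\rangle}\lesssim k^{-1}\|f\|_{H^1}.\tag{5.3}$$

### 5.2. The Lax equation at high frequency.

Let $|\lambda-k|\le\frac12$. Let $\mathcal D$ invert $\partial_x-i\lambda$ on the Fourier modes $j\ne k$ and annihilate the mode $k$. For a real periodic solution of (2.5), write $P=Ce^{ikx}+\tilde P$ and $Q=Q_0+\tilde Q$, where $C=\hat P_k$ and $Q_0=\hat Q_0$. Then
$$\tilde P=-\mathcal D(qQ),\qquad\tilde Q=\partial^{-1}\operatorname{Re}(\bar qP),\qquad i(\lambda-k)C=\widehat{(qQ)}_k.\tag{5.4}$$
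By (5.3),
$$\|\tilde P\|_{\ell^1}\lesssim k^{-1}\|Q\|_{H^1},\qquad\|\tilde Q\|_{H^1}\lesssim\|P\|_{\ell^1},\qquad\|\tilde Q\|_{\ell^1}\lesssim|C|/k+\|\tilde P\|_{\ell^1}.$$
So the first two equations of (5.4) determine $(\tilde P,\tilde Q)$ from $(C,Q_0)$ by a Neumann series, and
$$\|\tilde P\|_{\ell^1}+\|\tilde Q\|_{\ell^1}\lesssim\frac{|C|+|Q_0|}k,\qquad\|\tilde Q\|_{H^1}\lesssim|C|+\frac{|Q_0|}k.\tag{5.5}$$

**Lemma 5.1.** *We have $q\in H^1(\mathbb A)$.*

*Proof.* It suffices to treat $\delta=0$. Take $\lambda=k+K/k$. Every rotation has an axis, so (2.4) has a periodic solution with $|Y|=1$. By (5.4) and (5.5),
$$iKC/k=\hat q_kQ_0+O(|C|/k+k^{-2}),$$
with a constant independent of $K$. Fix $K$ large. Then $|C(0)|\lesssim k|\hat q_k(0)|+1/k=o(1)$.

The quantity $1-Q_0^2=\frac1{2\pi}\int(|P|^2+\tilde Q^2)$ is conserved by (2.6). It is at least $|C(t)|^2$, and it is $O(|C(0)|^2+k^{-2})$. Thus $|Q_0|\ge\frac12$, and
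$$\sup_t|\hat q_k(t)|\lesssim|\hat q_k(0)|+k^{-2}.\qquad∎$$

Let $B_0$ be the norm of $q$ in $H^1(\mathbb A)$ for $\delta=0$. Until Lemma 5.5 we assume
$$\|q\|_{H^1(\mathbb A)}\le B_0+1.\tag{5.6}$$
*All constants and thresholds below may depend on $u$ and $h$, but not on $\delta$ or $\Omega_*$.*

The sequence $b_k=\|\hat q_k\|_{\mathbb A}+\|\hat F_k\|_{\mathbb A}$ is bounded in $\ell^2_1$. By (2.3), $\|\hat q_k'\|_{\mathbb A}\le k^2b_k$. Interpolating, we see that $q$ is bounded in $H^{3/4}(\mathbb B)\subset\ell^1(\mathbb B)$.

From now on we express vectors of $\mathbb R^3$ in the moving basis $(\operatorname{Re}e,\operatorname{Im}e,u)|_{x=0}$. This changes neither $q,P,Q$ nor the dimension of $\mathcal N$. The frame then solves a linear ODE in $x$ with constant initial data and coefficients in $\mathbb B$. It is therefore bounded in $\mathbb B$, uniformly in $x$. Using the ODE twice on the Fourier side, we get $u,e\in H^1(\mathbb B)$. The same ODE argument applied to (2.8) bounds a fixed basis of $\mathcal N$ in $\mathbb B$. Hence
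$$\|g\|_{\mathbb B}\lesssim\|g\|_\infty\qquad(g\in\mathcal N).\tag{5.7}$$

Set
$$V=\partial^{-1}(h'u)\in H^1(\mathbb B),\qquad\sigma=h'e-qV.$$
Since $h'u$ is odd, $V_x=h'u$. Moreover $V$ is even and $\sigma$ is odd. Integration by parts shows that every $k$-mode satisfies
$$\textstyle\int h'Y=\operatorname{Re}\int\bar P\sigma .\tag{5.8}$$

For $c\in\mathbb C$, let $P_k^c=ce^{ikx}+\tilde P$ solve the first two equations of (5.4) with $\lambda=\lambda_k$, $C=c$ and $Q_0=0$. It is real-linear in $c$, and (5.5) holds for it with coefficients in $\mathbb A$.

**Lemma 5.2.** *Suppose that $h'\in H^s(\mathbb T)$ for some $s\in[0,1]$. There are $g_k\in\mathcal N$ and functions $\zeta_k$ with $|\zeta_k|\ge\frac12$, $\|\zeta_k\|_{\mathbb A}\lesssim1$ and $\|\zeta_k'\|_{\mathbb A}\lesssim1/k$, such that*
$$g_k=\operatorname{Re}(e^{ik^2t}G_k),\qquad\|G_k-\bar\zeta_k\hat\sigma_k\|_{\mathbb A}\lesssim k^{-1-s}.$$

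*Proof.* Take a $k$-mode $Y$ with $|Y|=1$, evolving by (2.4). If the gap is not closed, take $Y=m/|m|$. By (H1) and (H2), $g_k=\frac1{2\pi}\int h'Y$ belongs to $\mathcal N$.

We have $P=P_k^{C(t)}$ with $|C|=1+O(1/k)$. By (5.8), $g_k=\operatorname{Re}\big(\bar C(\hat\sigma_k+\rho_k)\big)$, where
$$\|\rho_k\|_{\mathbb A}\lesssim\max_{c\in\{1,i\}}\sum_j\frac{\|\widehat{(q\tilde Q^c)}_j\|_{\mathbb A}\,\|\hat\sigma_j\|_{\mathbb A}}{\langle j-k\rangle}\lesssim k^{-1-s}.$$
Here we used $q\tilde Q^c\in H^1(\mathbb A)$ and $\sigma\in H^s(\mathbb A)$ for $|j-k|\le k/2$. For the other $j$ we used $\|\tilde Q^c\|_{\ell^1(\mathbb A)}\lesssim1/k$.

By (2.6), (5.5) and the choice of $\beta$,
$$C'=-ik^2C+\gamma_1C+\gamma_2\bar C,\qquad\|\gamma_1\|_{\mathbb A}+\|\gamma_2\|_{\mathbb A}\lesssim1/k .$$
We remove the non-resonant part of the last term. Put $S=S_{k^2}^{-2k^2}$ and $n(\kappa)=\gamma_2+(\gamma_1-\bar\gamma_1)\kappa-\bar\gamma_2\kappa^2$. The multiplier $(\partial_t+2ik^2)^{-1}(1-S)$ has norm $O(k^{-2})$. The contraction principle therefore gives $\kappa$ with
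$$\kappa'+2ik^2\kappa=(1-S)n(\kappa),\qquad\|\kappa\|_{\mathbb A}\lesssim k^{-3}.$$
Then $\zeta=e^{ik^2t}(C-\kappa\bar C)$ satisfies
$$\zeta'=(\gamma_1-\kappa\bar\gamma_2)\zeta+\frac{Sn(\kappa)}{1-|\kappa|^2}\big(e^{2ik^2t}\bar\zeta+\bar\kappa\zeta\big).$$

The operator $e^{2ik^2t}S$ is uniformly bounded on $\mathbb A$. Indeed, it annihilates the pieces with $\Omega_n<k^2$, and its output has spectrum in $[-k^2,k^2]$. Hence $\|\zeta'\|_{\mathbb A}\lesssim\|\zeta\|_{\mathbb A}/k$. By (5.1), $\|\zeta\|_{\mathbb A}\lesssim\|\zeta\|_\infty+\|\zeta'\|_{\mathbb A}$. These norms are finite because $w$ is bounded, so the bounds on $\zeta_k=\zeta$ follow.

Finally, for any $\Theta$,
$$\operatorname{Re}(\bar C\Theta)=\operatorname{Re}(e^{ik^2t}\Theta^\sharp),\qquad\Theta^\sharp=\bar\zeta\,\frac{\Theta+\kappa\bar\Theta}{1-|\kappa|^2}.\tag{5.9}$$
Take $G_k=(\hat\sigma_k+\rho_k)^\sharp$. ∎

### 5.3. Gain of regularity.

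We shall use that $g=\operatorname{Re}(e^{ik^2t}G)$ implies
$$G=(1-S_{k^2/2})G+S_{k^2/2}\big(2e^{-ik^2t}g-e^{-2ik^2t}\bar G\big).\tag{5.10}$$
The right-hand side involves only frequencies of $g$ and $G$ of size at least $k^2/4$.

**Lemma 5.3.** *We have $h'\in H^1(\mathbb T)$.*

*Proof.* Take $\delta=0$. Suppose that $h'\in H^s$, and let $s'=\min(1,s+\frac14)$. The functions $H_k=\bar\zeta_k\widehat{(h'e)}_k$ satisfy
$$(\|H_k\|_{\mathbb B})_k\in\ell^2_s,\qquad(\|G_k-H_k\|_\infty)_k\in\ell^2_{s'}.$$
By (5.7), also $(\|g_k\|_{\mathbb B})_k\in\ell_s^2$. From (5.10) and (5.1),
$$\|H_k\|_\infty\lesssim k^{-1/4}\big(\|H_k\|_{\mathbb B}+\|g_k\|_{\mathbb B}\big)+\|G_k-H_k\|_\infty .$$
So $h'e\in H^{s'}$, and $h'=\frac12(h'e)\cdot\bar e\in H^{s'}$. Start from $s=0$ and iterate. ∎

In particular $V\in H^2(\mathbb B)$, and Lemma 5.2 holds with $s=1$. The next lemma is the key estimate. It uses that the term $qV$ in $\sigma$ couples neighbouring Fourier modes.

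**Lemma 5.4.** *Under (5.6), $\|q\|_{H^{9/8}(\mathbb A)}\lesssim1$.*

*Proof.* We write $\epsilon_k$ for any sequence bounded in $\ell^2_{9/8}$.

*Step 1: each mode oscillates at its linear frequency.* We have
$$2\hat F_k=\sum_{\substack{k_1-k_2+k_3=k\\k_1,k_3\ne k}}\hat q_{k_1}\overline{\hat q_{k_2}}\hat q_{k_3}-|\hat q_k|^2\hat q_k,$$
and in this sum
$$-k_1^2+k_2^2-k_3^2=-k^2+2(k-k_1)(k-k_3).$$

Let $R=\sqrt k$. In the terms with $|k-k_1||k-k_3|\le2R$, including the diagonal term, all indices exceed $k/2$. These terms contribute $O(k^{-2})$ in $\mathbb A$.

In the other terms replace $\hat q_{k_i}$ by $S_R^{-k_i^2}\hat q_{k_i}$. By (5.1), the cost is $O(R^{-1}b_{k_1}b_{k_2}b_{k_3})$. The new products are annihilated by $S_R^{-k^2}$. Hence $\|S_R^{-k^2}\hat F_k\|_{\mathbb A}\le\epsilon_k$.

Put $p_k=e^{ik^2t}S_1^{-k^2}\hat q_k$. By (2.3), (5.1) and (5.2),
$$\|\hat q_k-p_ke^{-ik^2t}\|_{\mathbb A}\le\epsilon_k,\qquad w(k^2)\|p_k'\|_\infty\le\epsilon_k,\qquad w(k^2)\|p_k\|_\infty\lesssim b_k.\tag{5.11}$$
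It remains to prove that $w(k^2)\|p_k\|_\infty\le\epsilon_k$.

*Step 2: a non-vanishing coupling.* The function $V(\cdot,t)$ is bounded in $H^2$, and $\|V_x\|_{L^2}=\|h'\|_{L^2}>0$. It is also uniformly Hölder continuous in $t$. So there are $l_0\in\mathbb N$ and $c_0\in(0,1)$ with the following property. For each $t_0$ there is $l\in\{1,\dots,l_0\}$ such that
$$|\hat V_l(t)|\ge c_0\qquad\text{for }|t-t_0|\le c_0.\tag{5.12}$$

*Step 3: isolating the coupling.* Fix $1\le l\le l_0$ and put $j=k+l$. From here on $R$ is a large constant. Note that $2j^2-k^2=(k+2l)^2-2l^2$. Lemma 5.2 gives
$$2S_R\big(e^{-i(j^2-k^2)t}g_j\big)=S_R\big(e^{ik^2t}G_j\big)+\overline{S_R\big(e^{i(2j^2-k^2)t}G_j\big)}.\tag{5.13}$$

For large $R$, (5.7), (5.1) and (5.2) imply
$$\|g_j\|_{\mathbb B}\lesssim\|S_Rg_j\|_\infty\lesssim\|G_j\|_{\mathbb A}/w(j^2).$$
The sequence $(\|G_j\|_{\mathbb A})_j$ is bounded in $\ell^2_1$. Since $j^2-k^2\ge2j-1$, (5.1) gains a factor $j^{-1/8}$ on the left-hand side of (5.13). That side is therefore at most $\epsilon_k/w(k^2)$.

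For the right-hand side, let $(\Omega,k')$ be either $(k^2,k)$ or $(2j^2-k^2,k+2l)$. By Lemma 5.2 and (5.11), up to an error $\epsilon_k$ in $\mathbb A$,
$$G_j=\bar\zeta_j\widehat{(h'e)}_j-\sum_{n\in\mathbb Z}\bar\zeta_j\hat V_{j-n}\,p_ne^{-in^2t}.$$
The term $n=-k'$ is another such error, since $V\in H^2(\mathbb B)$.

Replace $\bar\zeta_j\widehat{(h'e)}_j$, and each factor $\bar\zeta_j\hat V_{j-n}$ with $n\ne\pm k'$, by its image under $S_j$. By (5.1), the total cost is $j^{-1/8}$ times a bounded sequence in $\ell^2_1$. The new terms are annihilated by $S_R^{-\Omega}$, because $|n^2-\Omega|\ge3j/2$ for $n\ne\pm k'$.

Only the term $n=k'$ survives. By (5.2), the errors contribute at most $\epsilon_k/w(k^2)$ to (5.13).

Now freeze $\bar\zeta_jp_{k'}$ at time $t_0$, using (5.11) and $|\zeta_j'|\lesssim1/j$. Put $A_1=(\bar\zeta_jp_k)(t_0)$ and $A_2=(\zeta_j\bar p_{k+2l})(t_0)$. Since $V$ is real, we obtain
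$$\big|A_1S_R\hat V_l(t)+A_2S_R(e^{2il^2\cdot}\,\hat V_l)(t)\big|\le\epsilon_k/w(k^2)\qquad\text{for }|t-t_0|\le1.$$

Removing $S_R$ costs $O(R^{-1/8})(|A_1|+|A_2|)$. On the other hand,
$$\sup_{|t-t_0|\le c_0}|A_1+A_2e^{2il^2t}|\gtrsim|A_1|+|A_2|.$$
Choose $l$ as in (5.12), and fix $R$ so large that this cost is absorbed. We get $|p_k(t_0)|\le2|A_1|\le\epsilon_k/w(k^2)$, uniformly in $t_0$. ∎

**Lemma 5.5.** *There is $\delta_0>0$ such that (5.6) holds for $\delta=\delta_0$ and all $\Omega_*$. Consequently, $q$ extends holomorphically to a strip around the real $t$-axis, with values in $H^1$.*

*Proof.* Let $\varrho_R$ be a probability density with spectrum in $[-R,R]$ and first absolute moment $O(1/R)$. Under (5.6),
$$\|\hat q_k-\varrho_R*\hat q_k\|_{\mathbb A}\lesssim\min\big(\|\hat q_k\|_{\mathbb A},\,k^2b_k/R\big).$$
Together with Lemma 5.4, this gives
$$\|q\|_{H^1(\mathbb A)}\le e^{\delta R}B_0+o(1)\qquad(R\to\infty),$$
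uniformly in $\delta$ and $\Omega_*$. Choose first $R$ and then $\delta_0$ so that the right-hand side is at most $B_0+\frac12$ for $\delta\le\delta_0$. Continuity in $\delta$ proves the first claim.

Let $\Omega_*\to\infty$ in (5.2). This gives $\sup_t\|(1-S_n)q\|_{H^1}\lesssim e^{-\delta_0n/2}$. By Bernstein's inequality, $\sum_n(S_{n+1}-S_n)q$ converges for $|\operatorname{Im}t|<\delta_0/2$. ∎

Define a real-linear operator on $L^2(\mathbb T;\mathbb C)$ by
$$\mathcal RP=-i\big(P_x+q\,\partial^{-1}\operatorname{Re}(\bar qP)\big).$$
Every $k$-mode satisfies $\mathcal RP=\lambda_kP$.

**Lemma 5.6.** *For $c\in\{1,i\}$ and all real $t$,*
$$\|(\mathcal R-\lambda_k)P_k^c\|_{L^2}+\Big|\operatorname{Re}\int\overline{P_k^c}\,\sigma\Big|\lesssim e^{-\delta_0k^2/4}.$$

*Proof.* Take $\delta=\delta_0$ and $\Omega_*\ge2k^2$, and let $C(t)$ be as in Lemma 5.2. If both $\Theta$ and $\operatorname{Re}(\bar C\Theta)$ are $O(1)$ in $\mathbb A$, then (5.9), (5.10) and (5.2) give $\|\Theta\|_\infty\lesssim e^{-\delta_0k^2/4}$.

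By (5.7) this applies to $\Theta=\hat\sigma_k+\rho_k$, which bounds the second term.

Next, $(\mathcal R-\lambda_k)P_k^c=d(c)e^{ikx}$, where $d$ is real-linear in $c$ with coefficients $O(1)$ in $\mathbb A$. Moreover $d(C(t))=0$. Both $\operatorname{Re}d$ and $\operatorname{Im}d$ have the form $\operatorname{Re}(\bar c\Theta)$, so the same argument bounds the first term. ∎

## 6. Proof of Proposition 3.4: the complex poles.

We continue $r=\bar q$ holomorphically in $t$. The following lemma is proved in Appendix A.

**Lemma 6.1.** *There are a disc $\mathcal U$ centred at $t=0$ and a holomorphic function $\tau$ on $\mathbb C\times\mathcal U$ with these properties:*

*a. $\tau(0,t)=1$, and $\tau(\cdot,t)$ has finite order;*

*b. $\tau q$ and $\tau r$ extend holomorphically to $\mathbb C\times\mathcal U$, and $qr=4\partial_x^2\log\tau$;*

*c. for each $t$, the matrix $\tau T$ is entire in $(x,z)$.*

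By Section 2.3, the functions $u$, $e$, $e^*=\bar e$ and $\Psi$ extend meromorphically in $x$, and $\tau^4\Psi$ is entire in $(x,\lambda)$. Call $x_0$ a *generic pole* if $q$ and $r$ have simple poles there, with residues satisfying $q_0r_0=-4$.

**Lemma 6.2.** *Fix a real $t\in\mathcal U$. The function $h'$ extends meromorphically to $\mathbb C$ and is holomorphic wherever $q$ and $r$ are. At every generic pole, $h'$ is holomorphic and vanishes.*

*Proof.* We treat $\sigma$ componentwise.

*Step 1: spectral expansion.* The complexification of $\mathcal R$ is a compact perturbation of a self-adjoint operator $\mathcal R_0$. The eigenvalues of $\mathcal R_0$ are the integers, each of multiplicity two. Hence
$$\|(\lambda-\mathcal R)^{-1}\|\lesssim1/\operatorname{dist}(\lambda,\mathbb Z)$$
when $|\lambda|$ is large and $\operatorname{dist}(\lambda,\mathbb Z)\ge\frac12$. For $|k|>K$, the Riesz projections $\Pi_k$ of the circles $|\lambda-k|=\frac12$ are real, uniformly bounded and of rank two. Let $\Pi_{\rm low}$ be the finite-rank projection of the circle $|\lambda|=K+\frac12$.

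Since $\sigma\in H^1$, we have $\|(\lambda-\mathcal R_0)^{-1}i\sigma\|\lesssim1/n$ on $|\lambda|=n+\frac12$. By the resolvent identity, the projections of $i\sigma$ for $\mathcal R$ and $\mathcal R_0$ associated with this circle differ by $O(\log n/n)$. Therefore
$$i\sigma=\Pi_{\rm low}(i\sigma)+\sum_{|k|>K}\Pi_k(i\sigma).\tag{6.1}$$

Both $\mathcal R$ and $\Pi_k$ are symmetric for the form $\omega(P,P')=\operatorname{Im}\int\bar PP'$. By Lemma 5.6 and the resolvent bound, $\Pi_kP_k^c-P_k^c=O(e^{-\delta_0k^2/4})$. Thus $\Pi_kP_k^1$ and $\Pi_kP_k^i$ form a basis of $\operatorname{Ran}\Pi_k$ close to $(e^{ikx},ie^{ikx})$. On this range $\omega$ is uniformly non-degenerate.

Since $\omega(P,i\sigma)=\operatorname{Re}\int\bar P\sigma$, Lemma 5.6 yields
$$\|\Pi_k(i\sigma)\|_{L^2}\lesssim e^{-\delta_0k^2/4}.\tag{6.2}$$
The reflection $x\mapsto-x$ anticommutes with $\mathcal R$, and $\sigma$ is odd. So (6.2) also holds for negative $k$.

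*Step 2: continuation.* Take a real orthonormal basis $(P_n)$ of the range of one of these projections. Write $\mathcal RP_n=\sum_{n'}\Lambda_{nn'}P_{n'}$ and put $Q_n=\partial^{-1}\operatorname{Re}(\bar qP_n)$. The vectors $Y_n$ with these frame components satisfy
$$\partial_xY_n=\textstyle\sum_{n'}\Lambda_{nn'}\,u\times Y_{n'}-c_nu\tag{6.3}$$
with constants $c_n$.

Variation of constants expresses $Y_n$ through $\Psi(x,\lambda)$ and $\int_0^x\Psi^{-1}u$, with the matrix $\Lambda$ substituted for $\lambda$. The last integral is the axial vector of the skew-symmetric matrix $\Psi^{-1}\partial_\lambda\Psi$. So every $Y_n$ is single-valued and meromorphic.

For the projection $\Pi_k$ we have $\|\Lambda\|\lesssim|k|$. Gronwall's lemma bounds $Y_n$ by $e^{C|k|}$, locally uniformly away from the poles of $q$ and $r$. By (6.1) and (6.2), both $\sigma$ and $\sigma^*=\bar\sigma$ extend holomorphically to the complement of these poles. The pole orders of the terms are bounded independently of $k$, so $\sigma$ and $\sigma^*$ are meromorphic.

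Since $e\cdot e^*=2$ and $e^*\cdot e^*=0$,
$$2rh'=(r\sigma-q\sigma^*)\cdot e^*,\qquad qV=h'e-\sigma .\tag{6.4}$$
Thus $h'$ and $V$ are meromorphic. The relations $V_x=h'u$ and $2h'=(\sigma+qV)\cdot e^*$ form a linear ODE for $V$. It shows that $V$ and $h'$ are holomorphic wherever $q$ and $r$ are.

*Step 3: a generic pole.* Let $\xi=x-x_0$. The residue matrix of (2.5) has eigenvalues $0,\pm2$. The eigenvector for $-2$ is $(q_0/2,\,r_0/2,\,1)$. Comparing leading Laurent coefficients shows that a meromorphic solution of (6.3) has frame components
$$(P,P^*,Q)=\mathrm{const}\cdot(q_0/2,\,r_0/2,\,1)\,\xi^{-2}+O(\xi^{-1}),$$
and that they are holomorphic if the constant vanishes for every $n$. In particular $rP-qP^*=O(\xi^{-2})$. Summing (6.1), we get
$$r\sigma+q\sigma^*=O(\xi^{-2}).\tag{6.5}$$

The components of $(e,e^*,u)$ form a fundamental system of (2.5) at $\lambda=0$, with constant determinant. They cannot all be holomorphic at $x_0$, since $q$ has a pole there. Hence, for some vector $u_0\ne0$,
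$$u\sim u_0\xi^{-2},\qquad e\sim\tfrac12q_0u_0\xi^{-2},\qquad e^*\sim\tfrac12r_0u_0\xi^{-2}.$$
Suppose that $h'\sim c\,\xi^p$ with $c\ne0$ and $p\le0$. Then $V\sim c\,u_0\xi^{p-1}/(p-1)$, and
$$r\sigma+q\sigma^*\sim-8c\Big(\frac12+\frac1{1-p}\Big)u_0\,\xi^{p-3}.$$
This contradicts (6.5). So $p\ge1$. ∎

*Proof of Proposition 3.4.*

*Step 1: the poles do not move.* Since $\tau(0,t)=1$, the curve $\{\tau=0\}$ has no component on which $t$ is constant. Outside a countable set of its points, it is locally a graph $x=x_0(t)$ along which
$$\tau\sim\tau_0(t)\xi^n,\qquad q\sim q_0(t)\xi^{-p},\qquad r\sim r_0(t)\xi^{-p'},\qquad\xi=x-x_0(t),$$
with non-vanishing coefficients.

Lemma 6.1 b. gives $p+p'=2$ and $q_0r_0=-4n$. The leading terms of (2.3) and of the equation for $r$ give $p(p+1)=2n=p'(p'+1)$. Hence $p=p'=n=1$, and the pole is generic.

By Lemma 6.2, $h'(x_0(t))=0$ for real $t$. The zeros of $h'\ne0$ are isolated, so any such branch through a real time is constant. Then $\tau(x_0,\cdot)$ vanishes identically.

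It follows that, for all real $t\in\mathcal U$ outside a countable set, the functions $\tau(\cdot,t)$ have the same zeros, all simple. By Hadamard's factorization theorem, the quotient of two of them is the exponential of a polynomial. So $|q(\cdot,t)|^2-|q(\cdot,t')|^2$ is a polynomial. It is periodic and vanishes at $0$, hence it is zero. By continuity, $|q|^2$ is independent of $t\in\mathcal U\cap\mathbb R$.

*Step 2: $q$ is a standing wave.* From $\partial_t|q|^2=-2\partial_x\operatorname{Im}(\bar qq_x)$ and $q(0,t)=0$, we get $\operatorname{Im}(\bar qq_x)=0$. As $q$ is analytic in $x$, it follows that $q=e^{i\theta(t)}f(x)$ with $f$ real. By (2.3), $\theta'$ is constant and
$$(f')^2=f'(0)^2+(\theta'+\beta)f^2-\tfrac14f^4,\qquad f'(0)\ne0 .$$
By uniqueness, this representation holds for all real $t$. The quartic has four distinct roots. Hence $f$ is a non-constant elliptic function, and all its poles are generic.

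*Step 3: standing waves are impossible.* Rotating the frame shows that $m\cdot e$ equals $e^{i\theta(t)}$ times a function of $x$. If the $k$-th gap were not closed, the coefficient $C$ in Lemma 5.2 would satisfy $C'=i\theta'C$. For large $k$ this contradicts $C'=-ik^2C+O(1/k)$.

So all high gaps are closed, and both $P_k^1$ and $P_k^i$ come from $k$-modes. By (H2), the quantities in Lemma 5.6 vanish exactly. The sum (6.1) is therefore finite.

Consider a grid of period parallelograms of $f$ whose edges avoid the zeros and poles of $f$. Along this grid, Gronwall's lemma and (6.4) give $|h'(x)|\le Ce^{C|x|}$. By Lemma 6.2, $h'$ is entire. By the maximum principle, it has exponential type.

Lemma 6.2 also shows that $h'$ vanishes on a translate of a two-dimensional lattice. Jensen's formula forces $h'=0$, which is a contradiction. ∎

## Appendix A. The tau function.

We prove Lemma 6.1 by local inverse scattering, in the spirit of [D10, D21]. By Lemma 5.5, $q$ and $r$ are holomorphic in $t$. View their equations as a Cauchy problem in $x$. The Cauchy–Kovalevskaya theorem, with uniqueness among solutions holomorphic in $t$ [Ni], shows that they are jointly holomorphic near each real $x$.

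*Step 1: formal scattering data.* With $a,b$ as in (2.8), let $\phi$ and $\psi$ be the unique formal series $O(1/z)$ that solve
$$\phi_x=z\phi+a-b\phi^2,\qquad\psi_x=-z\psi+b-a\psi^2 .$$
They obey the time part of the Lax pair. For $\phi$ it reads
$$\phi_t=i\big[(z^2-2ab-\beta)\phi+za+a_x-(zb-b_x)\phi^2\big].$$
Indeed, the difference $d$ of the two sides satisfies $d_x=(z-2b\phi)d$, so it has no leading coefficient.

At $x=0$ we have $a=b=0$. Thus $\phi|_{x=0}=\sum_{n\ge1}f_n(t)z^{-2n}$, with
$$f_1=-a_x,\qquad f_{n+1}=-if_n'+\beta f_n-b_x\textstyle\sum_{j=1}^{n-1}f_jf_{n-j}.$$
Let $\rho(t)\le1$ be the distance to the boundary of a small disc. By Cauchy's estimate, $|f|\le M\rho^{-n}$ implies $|f'|\le3(n+1)M\rho^{-n-1}$. Induction gives $|f_n|\le C^nn!\,\rho^{-n}$. The same holds for $\psi$.

Define $A$ and $B$ by the termwise Laplace transforms
$$\phi|_{x=0}=-\int_0^\infty A(y)e^{-zy}dy,\qquad\psi|_{x=0}=-\int_0^\infty B(y)e^{zy}dy.$$
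On a smaller disc $\mathcal U$, they are holomorphic in $(y,t)\in\mathbb C\times\mathcal U$ and satisfy
$$|A(y)|+|B(y)|\le Ce^{C|y|^2}.\tag{A.1}$$

*Step 2: the Marchenko equations.* For small $x>0$, Picard iteration gives
$$T=\operatorname{diag}(e^{zx},1)+\int_0^xK(x,y)e^{zy}dy,$$
where $K$ is holomorphic near the origin and
$$K_{12}(x,0)=a(x),\qquad K_{21}(x,x)=b(x),\qquad K_{22}(x,0)=\textstyle\int_0^xab.$$

Repeated integration by parts gives an asymptotic expansion $T\sim e^{zx}T^++T^-$ as $z\to\pm i\infty$, with power series $T^\pm$ in $1/z$. The standard expansion of the same matrix is $\mathcal F(x)\operatorname{diag}(e^{zx},1)\mathcal F(0)^{-1}$. Here the columns of the formal matrix $\mathcal F$ are multiples of $(1,\psi)^\top$ and $(\phi,1)^\top$. Comparing the two expansions gives
$$T^+(\phi|_{x=0},1)^\top=0,\qquad T^-(1,\psi|_{x=0})^\top=0.$$

Let $\mathbf A,\mathbf B$ be the Volterra convolutions with $A,B$ on $(0,x)$. Inverting the Laplace transforms termwise and using analyticity, we get for $j=1,2$
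$$K_{j2}=\delta_{j1}A(x-\cdot)+\mathbf A^\top K_{j1},\qquad K_{j1}=\delta_{j2}B+\mathbf BK_{j2}.\tag{A.2}$$

Set $\tau=\det(I-\mathbf B\mathbf A^\top)$. After rescaling $(0,x)$ to $(0,1)$, the operators $\mathbf A,\mathbf B$ are Hilbert–Schmidt and holomorphic in $(x,t)\in\mathbb C\times\mathcal U$. Fredholm's formula applied to (A.2) gives the extensions of $\tau a$, $\tau b$ and $\tau T$.

*Step 3: the logarithmic derivative.* Put $A_s=A(\cdot-s)1_{(s,x)}$, and define $B_s$ likewise. Translation invariance gives
$$\tau(x-\epsilon)=\det\Big(I-\int_\epsilon^xB_s\otimes A_s\,ds\Big).$$
Differentiate at $\epsilon=0$ and use (A.2):
$$-\partial_x\log\tau=\int_0^xA\,(I-\mathbf B\mathbf A^\top)^{-1}B\,dy=K_{22}(x,0)=\int_0^xab.$$
Since $ab=-qr/4$, we obtain $qr=4\partial_x^2\log\tau$.

*Step 4: finite order.* Let $R=\lceil|x|\rceil+1$, and cut $(0,1)$ into $R$ equal intervals. On the diagonal blocks, the rescaled kernel $xA(x(s-s'))1_{s>s'}$ is $O(R)$. On the blocks below the diagonal, replace $A$ by its Taylor polynomial of degree $CR^2$. By (A.1), this changes the kernel by $O(R)$.

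So $\mathbf A$ is the sum of an operator of Hilbert–Schmidt norm $O(R)$ and an operator of rank $O(R^4)$ and norm at most $e^{CR^2}$. The same holds for $\mathbf B$. Hence $\mathbf B\mathbf A^\top=X+X'$, where $X$ has trace norm $O(R^2)$, while $X'$ has rank $O(R^4)$ and norm at most $e^{CR^2}$. The Seiler–Simon inequality [SS] gives
$$|\tau|\le\det(I+|X|)\det(I+|X'|)\le e^{CR^6}.\qquad∎$$

## References

[AJPS] K. Abe, I.-J. Jeong, F. Pasqualotto, N. Sato. MHS equilibria in the non-resistive limit to the randomly forced resistive magnetic relaxation equations. arXiv:2506.08394.

[BKR] V. I. Bogachev, N. V. Krylov, M. Röckner. On regularity of transition probabilities and invariant measures of singular diffusions under minimal conditions. Comm. PDE 26, 2001.

[DM] P. Djakov, B. Mityagin. Instability zones of periodic 1-dimensional Schrödinger and Dirac operators. Russian Math. Surveys 61, 2006.

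[D10] A. V. Domrin. Meromorphic extension of solutions of soliton equations. Izv. Math. 74, 461–480, 2010.

[D21] A. V. Domrin. Tau functions of solutions of soliton equations. Izv. Math. 85, 367–387, 2021.

[EHL] M. B. Erdoğan, D. Hundertmark, Y.-R. Lee. Exponential decay of dispersion managed solitons for vanishing average dispersion. Math. Res. Lett. 18, 2011.

[ET] M. B. Erdoğan, N. Tzirakis. Talbot effect for the cubic non-linear Schrödinger equation on the torus. Math. Res. Lett. 20, 2013.

[FS] J. Földes, M. Sy. Invariant measures and global well posedness for the SQG equation. Arch. Ration. Mech. Anal. 241, 2021.

[GH] E. Gussetti, M. Hofmanová. Statistical solutions to the Schrödinger map equation in 1D, via the randomly forced Landau-Lifschitz-Gilbert equation. arXiv:2501.16499.

[GS] E. Gussetti, M. Sy. On properties of statistically stationary solutions to the one-dimensional Schrödinger map equation. arXiv:2508.03551.

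[Ha] H. Hasimoto. A soliton on a vortex filament. J. Fluid Mech. 51, 1972.

[KVZ] R. Killip, M. Vişan, X. Zhang. Low regularity conservation laws for integrable PDE. Geom. Funct. Anal. 28, 2018.

[K04] S. Kuksin. The Eulerian limit for 2D statistical hydrodynamics. J. Stat. Phys. 115, 2004.

[K08] S. Kuksin. On distribution of energy and vorticity for solutions of 2D Navier–Stokes equation with small viscosity. Comm. Math. Phys. 284, 2008.

[KP] S. Kuksin, A. Piatnitski. Khasminskii–Whitham averaging for randomly perturbed KdV equation. J. Math. Pures Appl. 89, 2008.

[Ni] T. Nishida. A note on a theorem of Nirenberg. J. Differential Geom. 12, 1977.

[SS] E. Seiler, B. Simon. An inequality among determinants. Proc. Natl. Acad. Sci. USA 72, 1975.

[Sh] A. Shirikyan. Local times for solutions of the complex Ginzburg–Landau equation and the inviscid limit. J. Math. Anal. Appl. 384, 2011.

[Ta] L. A. Takhtajan. Integration of the continuous Heisenberg spin chain through the inverse scattering method. Phys. Lett. A 64, 1977.

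[ZS] V. E. Zakharov, A. B. Shabat. Exact theory of two-dimensional self-focusing and one-dimensional self-modulation of waves in nonlinear media. Sov. Phys. JETP 34, 1972.
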